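# Integration of comorphisms between arbitrary Lie algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattaneo, Dherin and Weinstein proved that the path construction is an equivalence between integrable Lie algebroids with complete comorphisms and source-1-connected Lie groupoids with comorphisms. We remove the integrability hypothesis. The target is an ordinary category of diffeological groupoids, defined by two local axioms. The proof establishes Lie's second theorem for singular Lie groupoids, which Villatoro left open. We also show that completeness need only be checked on a bracket-generating set of sections. The Poisson version of the equivalence extends to all Poisson manifolds.

## 1. Introduction

Let $A\to X$ and $B\to Y$ be Lie algebroids, with anchors denoted by $\rho$. A *comorphism* $(\phi,\Phi):A\rightsquigarrow B$ consists of a smooth map $\phi:X\to Y$ and a bundle map $\Phi:\phi^*B\to A$ over $X$, such that $d\phi\circ\rho\circ\Phi=\rho$ and $\sigma\mapsto\Phi(\phi^*\sigma)$ preserves brackets. Put
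$$V_\sigma=\rho\,\Phi(\phi^*\sigma)\in\mathfrak X(X),\qquad \sigma\in\Gamma(B).$$
The comorphism is *complete* if $V_\sigma$ is complete whenever $\rho\sigma$ is. We write $\Sigma(A)$ for the groupoid of $A$-paths modulo homotopy.

### 1.1. Previous results

Cattaneo, Dherin and Weinstein [CDW, §5] proved that $\Sigma$ is an equivalence from **integrable** Lie algebroids and complete comorphisms to source-1-connected Lie groupoids and comorphisms. They deduced the analogous theorem for integrable Poisson manifolds. Their paper builds on work of Dazord, Zakrzewski and Caseiro–Fernandes.

Without integrability, the following was known.

* Crainic and Fernandes [CF1, CF2] constructed $\Sigma(A)$ as a topological groupoid, and showed that complete infinitesimal actions give actions of it. The topological groupoid does not determine $A$ (see §7).
* Tseng and Zhu [TZ] integrated all Lie algebroids to stacky groupoids. Zhu [Z] integrated *morphisms* in that 2-category, assuming 2-connected source fibres.
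* Villatoro [V] introduced a class of diffeological groupoids called singular Lie groupoids, constructed their Lie functor, and showed that $\Sigma(A)$ belongs to this class. He explicitly left Lie's second theorem open [V, §1.2].

On completeness, Palais [P] proved that an action of a finite-dimensional Lie algebra is complete if a generating set acts by complete vector fields. For algebroid actions, Álvarez [Á, §4] obtains the required lifting from complete fields that span pointwise.

### 1.2. Definitions

Manifolds are Hausdorff and second countable. As usual, arrow spaces of Lie groupoids and local Lie groupoids need only have Hausdorff source fibres. In a local Lie groupoid, the operations and their identities are required only near the units. Source and target are $\mathsf s,\mathsf t$, and $gh$ is defined when $\mathsf s g=\mathsf t h$.

We use basic diffeology [IZ]. A diffeological groupoid $G\rightrightarrows X$ has smooth structure maps, and its base $X$ will always be a manifold. It is *source-1-connected* if its source fibres are connected and simply connected with respect to smooth paths and homotopies. Paths are defined on $\mathbb R$ and have endpoints at $0$ and $1$.

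**Definition.** A *chart* of $G\rightrightarrows X$ is a local Lie groupoid $L\rightrightarrows X$ with a smooth map $\pi:L\to G$. The map must preserve sources, targets and units, preserve products near the units, and satisfy:

* **(L1)** If $p:U\to G$ is a plot with $p(u_0)=1_x$, then near $u_0$ we have $p=\pi f$, with $f$ smooth and $f(u_0)=1_x$.
* **(L2)** For each $x$, every plot of $L$ with values in $\pi^{-1}(1_x)$ is locally constant.

A *charted groupoid* is a diffeological groupoid with a chart. Its Lie algebroid is that of $L$; §2 shows that this is independent of the chart. A *morphism* is any smooth functor, with no condition involving charts.

Lie groupoids are charted by the identity. Singular Lie groupoids are also charted. Indeed, their Lie functor is defined in [V] through a quasi-étale homomorphism from a local Lie groupoid, and (L1), (L2) are part of the definition of a quasi-étale map.

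A *comorphism* $(\phi,\Psi):G\rightsquigarrow H$, where $H\rightrightarrows Y$, consists of smooth maps $\phi:X\to Y$ and $\Psi:H\times_{\mathsf s,\phi}X\to G$. Writing $h\cdot x=\mathsf t\Psi(h,x)$, we require
$$\mathsf s\Psi(h,x)=x,\qquad \phi(h\cdot x)=\mathsf th,\qquad \Psi(1_{\phi(x)},x)=1_x,$$
$$\Psi(h'h,x)=\Psi(h',h\cdot x)\Psi(h,x).$$

Adapting a term of [CDW], a *hypercomorphism* $G\rightsquigarrow H$ is an isomorphism class of diagrams of morphisms
$$G\xleftarrow{F}R\xrightarrow{P}H.$$
Here $R\rightrightarrows X$ is charted and source-1-connected, $F$ covers the identity, and $\operatorname{Lie}P$ is fibrewise bijective. Their composition is defined in §5.

### 1.3. Results

**Theorem A.** *For every Lie algebroid $A$, the groupoid $\Sigma(A)$ is charted and source-1-connected, with Lie algebroid $A$.*

*Let $G,H$ be charted groupoids with Lie algebroids $A,B$, and let $H$ be source-1-connected. Differentiation gives bijections between:*

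1. *morphisms $H\to G$ and morphisms $B\to A$;*
2. *comorphisms $G\rightsquigarrow H$ and complete comorphisms $A\rightsquigarrow B$;*
3. *hypercomorphisms $G\rightsquigarrow H$ and all comorphisms $A\rightsquigarrow B$.*

*In each case, $\Sigma$ and $\operatorname{Lie}$ are inverse equivalences between the category of **all** Lie algebroids and the category of source-1-connected charted groupoids, with the indicated arrows.*

Restricted to integrable algebroids, part 2 is the main theorem of [CDW]. Part 1 is the Lie II theorem left open in [V]. The first sentence of Theorem A is essentially due to Villatoro; we give an independent proof.

**Theorem B.** *For a comorphism $(\phi,\Phi):A\rightsquigarrow B$, the following are equivalent.*

* *(a) It is complete.*
* *(b) There is a set $S\subset\Gamma(B)$, whose elements and iterated brackets span every fibre of $B$, such that $V_\sigma$ is complete for each $\sigma\in S$.*
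* *(c) Let $b$ be a $B$-path on an interval $J$, with base path $c$, and let $\phi(x_0)=c(t_0)$. Then there is a curve $x:J\to X$ with $x(t_0)=x_0$, $\phi x=c$ and $\dot x=\rho\Phi(x,b)$.*

The new implication is (b)$\Rightarrow$(c). The Lie algebra generated by $S$ may be infinite-dimensional, and no completeness of brackets is assumed. When $Y$ is a point we recover Palais' theorem. Condition (c) also implies completeness for time-dependent sections, a point used in [CDW, §4.3] and queried in [Á, §4].

**Corollary C.** *Let $n=\dim Y$, and suppose the anchor of $B$ has rank at least $q\ge1$ everywhere. Put $m=\lfloor n/q\rfloor+1$. There are sections $\sigma_1,\dots,\sigma_m$, depending only on $B$, such that a comorphism to $B$ is complete if and only if $V_{\sigma_1},\dots,V_{\sigma_m}$ are complete. If $B$ is the cotangent algebroid of a Poisson manifold, the $\sigma_i$ can be chosen exact.*

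Thus two sections suffice for a transitive algebroid over a base of positive dimension. Two Hamiltonians test the completeness of all Poisson maps into a given symplectic manifold. To my knowledge, Theorem B and Corollary C are new even in the integrable case.

A *symplectic charted groupoid* carries a closed multiplicative diffeological 2-form $\omega$ such that $\pi^*\omega$ is nondegenerate along the units. A comorphism is *symplectic* if $\Psi^*\omega_G=\mathrm{pr}_H^*\omega_H$. For Lie groupoids this says that its graph is Lagrangian. A hypercomorphism is symplectic if $F^*\omega_G=P^*\omega_H$. A Poisson map is *complete* if it pulls back functions with complete Hamiltonian flow to such functions.

**Theorem D.** *The path construction is an equivalence from all Poisson manifolds and complete Poisson maps to source-1-connected symplectic charted groupoids and symplectic comorphisms. The same holds for all Poisson maps and symplectic hypercomorphisms.*

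## 2. Calculus on charted groupoids

Let $\pi:L\to G$ be a chart with Lie algebroid $A$. Near the units, right translation gives the Maurer–Cartan form
$$\theta:\ker d\mathsf s\to A.$$
It is a fibrewise bijective Lie algebroid morphism covering $\mathsf t$.

Fix a smooth nondecreasing $\chi:\mathbb R\to[0,1]$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$. Paths are reparametrized by $\chi$ before being concatenated.

Call a smooth map $\gamma:N\to G$ from a manifold *vertical* if $\mathsf s\gamma$ is constant. By (L1), near any $n_0\in N$ we can write
$$\gamma(n)\gamma(n_0)^{-1}=\pi f(n),\qquad f(n_0)=1_{\mathsf t\gamma(n_0)}.\tag{1}$$
If $f'$ is another such lift, then $f^{-1}f'$ takes values in $\pi^{-1}(1_{\mathsf t\gamma(n_0)})$. By (L2), $f=f'$ near $n_0$. We can therefore define the *logarithmic derivative*
$$\delta\gamma:TN\to A,\qquad (\delta\gamma)_{n_0}=df_{n_0}.$$
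Directly from the definition, $\delta(\gamma\circ k)=\delta\gamma\circ dk$ for smooth $k$, and $\delta(\gamma g)=\delta\gamma$ for constant $g$.

**Lemma 1.**

* *(a) $\delta\gamma$ is a Lie algebroid morphism covering $\mathsf t\gamma$. It depends smoothly on parameters.*
* *(b) If $N$ is connected and $\delta\gamma=\delta\gamma'$, then $\gamma'=\gamma g$ for a constant $g$.*
* *(c) Every morphism $\alpha:T\mathbb R^k\to A$ equals $\delta\gamma$ for a unique vertical $\gamma$ with $\gamma(0)$ a unit. We call $\gamma$ its development. For $k=1$, it depends smoothly on parameters.*
* *(d) Suppose $G$ is source-connected, and let $p:U\to G$ be a plot. Locally on $U$ there is a smooth family of vertical paths $\gamma_u$ from $1_{\mathsf sp(u)}$ to $p(u)$.*

*Proof.* (a) For $n,n_1$ near $n_0$, equation (1) gives
$$\gamma(n)\gamma(n_1)^{-1}=\pi\big(f(n)f(n_1)^{-1}\big).$$
Hence $\delta\gamma=\theta\circ df$ near $n_0$, which is a morphism. For a smooth family, apply (L1) to $(n,u)\mapsto\gamma_u(n)\gamma_u(n_0)^{-1}$. The same formula then holds with parameters.

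(b) Let $\alpha:TN\to A$ be a morphism with base map $c$. On the manifold $N\times_{c,\mathsf t}L$, near $(n_0,1_{c(n_0)})$, consider the distribution of vectors $(v,\theta^{-1}\alpha v)$. It is involutive, being the fibre product of the morphisms $\alpha$ and $\theta$. It projects isomorphically onto $TN$. By Frobenius' theorem there is a unique germ of a vertical map $f$ with
$$\theta\circ df=\alpha,\qquad f(n_0)=1_{c(n_0)}.$$
Apply this uniqueness to the lifts (1) of $\gamma$ and $\gamma'$. It shows that $\gamma^{-1}\gamma'$ is locally constant.

(c) On a small connected neighbourhood of any point, the solutions of $\delta\gamma=\alpha$ are exactly the maps $(\pi f)g$, with $f$ as above. Thus the solutions with source $c(0)$ form a locally constant sheaf on $\mathbb R^k$. This sheaf is constant, which gives existence and uniqueness.

Now let $a_u$ be a smooth family of $A$-paths, with developments $\gamma_u$. Near any $(t_0,u_0)$, the ordinary differential equation $\theta(\partial_tf)=a_u(t)$, with $f(t_0,u)$ a unit, has a smooth solution on a product neighbourhood $J\times U'$. For $t,t_1\in J$,
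$$\gamma_u(t)=\pi f(t,u)\,\big(\pi f(t_1,u)\big)^{-1}\gamma_u(t_1).$$
So smoothness in $u$ at one time of $J$ implies joint smoothness over $J$. Starting at time $0$, we reach any time with finitely many such intervals.

(d) Choose a vertical path $\gamma$ from a unit to $p(u_0)$. Extend $\delta\gamma$ to a time-dependent section whose support is compact over bounded time intervals. Its anchor has a global flow. This gives a smooth family of $A$-paths starting at $\mathsf sp(u)$ and equal to $\delta\gamma$ for $u=u_0$. Let $\gamma'_u$ be their developments.

By (L1), $p(u)\gamma'_u(1)^{-1}=\pi f(u)$ near $u_0$, with $f(u_0)$ a unit. Choose coordinates on $L$ in which $\mathsf s$ is a linear projection and the units form the zero section. Concatenate $\gamma'_u$ with $t\mapsto\pi(\chi(t)f(u))\,\gamma'_u(1)$. ∎

Let $F:H\to G$ be a morphism, and let $\pi_H:L_H\to H$ be a chart with Lie algebroid $B$. Define $\operatorname{Lie}F$ on $B_y$ as the logarithmic derivative, at $1_y$, of $F\pi_H$ restricted to the source fibre over $y$. It is a smooth bundle map by Lemma 1(a), and (1) gives
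$$\delta(F\gamma)=\operatorname{Lie}F\circ\delta\gamma.\tag{2}$$

Put $\psi=\operatorname{Lie}F$. On each source fibre of $L_H$, near the unit, both $\theta$ and $\psi\theta$ are morphisms. Hence $\theta^*(d\psi^*-\psi^*d)=0$ on $A$-forms. Since $\theta$ is bijective at every unit, $\psi$ is a Lie algebroid morphism.

Equation (2) shows that $\operatorname{Lie}$ is a functor. Applying it to the identity map shows that the Lie algebroid is independent of the chart. If $F$ lifts to a local morphism of charts, $\operatorname{Lie}F$ is the derivative of that lift. So this functor extends the classical one and that of [V].

**Proposition 2.** *If $H$ is source-1-connected, every morphism $\psi:B\to A$ equals $\operatorname{Lie}F$ for a unique morphism $F:H\to G$.*

*Proof.* We follow the classical argument by development. For $h\in H$, choose a vertical path $\gamma$ from a unit to $h$. Let $\Gamma$ be the development of $\psi\,\delta\gamma$, and put $F(h)=\Gamma(1)$. This formula is forced by (2), which proves uniqueness.

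If $\gamma(t,\epsilon)$ is a vertical homotopy with fixed endpoints, develop $\psi\,\delta\gamma$ on $\mathbb R^2$. Its $\partial_\epsilon$-component vanishes on the lines $t=0,1$. By Lemma 1(b), the development is constant on each of these lines. Hence $F$ is well defined.

If $\gamma,\gamma'$ lead to $h,h'$, then $\gamma$ followed by $\gamma'h$ leads to $h'h$. Right invariance of $\delta$ gives $F(h'h)=F(h')F(h)$. Lemma 1(a), (c) and (d) show that $F$ takes plots to plots. Finally, rescaling time gives $F\gamma(t)=\Gamma(t)$ for all $t$, so $\operatorname{Lie}F=\psi$. ∎

This proves Theorem A(1).

## 3. The path groupoid

An $A$-path is a morphism $T[0,1]\to A$. A homotopy is a morphism $a\,dt+b\,d\epsilon:T[0,1]^2\to A$ with $b=0$ at $t=0,1$. We use the following facts, valid for every Lie algebroid.

* **(F1)** Reparametrization preserves homotopy classes. Every class contains a smooth path, and homotopic smooth paths are smoothly homotopic [CF1, §1.3].
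* **(F2)** The $C^1$ $A$-paths form a second countable Banach manifold $\mathcal P(A)$. The homotopy classes are the leaves of a foliation of codimension $\dim X+\operatorname{rank}A$ [CF1, §4.2].
* **(F3)** Fix a connection on $A$, and let $e(v)$ be the geodesic $A$-path with initial value $v$. On a small fibrewise convex neighbourhood $L$ of the zero section, $e:L\to\mathcal P(A)$ is transverse to this foliation. Moreover, $L$ is a local Lie groupoid integrating $A$, its source is the bundle projection, and $e(v)(t)=\theta(\frac d{dt}tv)$. See [CF1, §§4.2, 5.1] and [CMS].

We shrink $L$ so that $\theta$ is defined on all of it. The plots of $\Sigma(A)$ are the maps locally of the form $u\mapsto[a_u]$, where $a_u(t)$ is smooth in $(t,u)$. Concatenation and reversal make $\Sigma(A)$ a diffeological groupoid.

**Lemma 3.** *There are countably many open sets $Q_j\subset\mathcal P(A)$ and smooth maps $r_j:Q_j\to L$ such that:*

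* *(i) $a\sim e(r_j(a))$ for $a\in Q_j$;*
* *(ii) if $a\sim e(v)$, then $a\in Q_j$ and $r_j(a)=v$ for some $j$;*
* *(iii) $(e\circ r_j)^*\Omega=\Omega$ on $Q_j$ for every form $\Omega$ that is basic for the foliation.*

*Proof.* Choose a countable atlas of foliation charts $O_i$, with connected plaques and transverse coordinates $z_i$. Cover each overlap by countably many open sets $W$ on which $z_{i'}=h\circ z_i$, for a diffeomorphism $h:z_i(W)\to z_{i'}(W)$. By (F3), we can cover $L$ by countably many open sets $T$ on which some $z_i\circ e$ is a diffeomorphism onto an open set.

Take as the $r_j$ all the composites
$$(z_{i_k}\circ e|_T)^{-1}\circ h_k\circ\dots\circ h_1\circ z_{i_0}$$
along finite chains of charts, on their natural domains. Two points lie on the same leaf exactly when a finite chain of plaques joins them. This gives (i) and (ii). A basic form is $z_i^*\Omega_i$ in each chart, and the transitions $h$ identify the forms $\Omega_i$. This gives (iii). ∎

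**Proposition 4.** *The map $\pi(v)=[e(v)]$ is a chart of $\Sigma(A)$, and $\Sigma(A)$ is source-1-connected.*

*Proof.* The source fibres of $L$ are convex, and $\theta$ takes homotopies in them to $A$-homotopies. Thus every vertical path $f$ in $L$ satisfies
$$[\theta\dot f]=\pi(f(1))\,\pi(f(0))^{-1}.\tag{3}$$
For composable $g,h$ near a unit, take $f(t)=(tg)h$. Then $\theta\dot f=e(g)$, so $\pi(gh)=\pi(g)\pi(h)$. Sources, targets and units are clearly preserved.

For (L1), let $a_u$ be a smooth family with $a_{u_0}$ homotopic to the zero path $0_x$. Choose $j$ with $r_j(a_{u_0})=1_x$. Then $f(u)=r_j(a_u)$ is the required lift. For (L2), every element of $\pi^{-1}(1_x)$ is of the form $r_j(0_x)$, so this set is countable.

Let $a$ be an $A$-path defined on $\mathbb R$, and put
$$\kappa_a(r)=[\,t\mapsto r\,a(rt)\,].$$
Near $r_0$, solve $\theta\dot f=a$ with $f(r_0)$ a unit. Equation (3) gives $\kappa_a(r)\kappa_a(r_0)^{-1}=\pi f(r)$. Thus $\kappa_a$ is the development of $a$. Every class has a representative that extends to $\mathbb R$, so the source fibres are connected.

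By Lemma 1(b), a vertical loop at $1_x$ equals $\kappa_a$ for some $a$ with $a|_{[0,1]}\sim0_x$. Choose a smooth homotopy $a_\epsilon$ from $a$ to $0_x$. The plot
$$(r,\epsilon)\mapsto[\,t\mapsto\chi(r)\,a_{\chi(\epsilon)}(\chi(r)t)\,]$$
contracts $\kappa_a\circ\chi$, which is homotopic to $\kappa_a$. ∎

By Propositions 2 and 4, every source-1-connected charted groupoid $H$ is canonically isomorphic to $\Sigma(\operatorname{Lie}H)$. The description of developments also shows that the morphism of path groupoids integrating $\psi$ is $[b]\mapsto[\psi b]$.

## 4. Completeness

Fix a comorphism $(\phi,\Phi):A\rightsquigarrow B$. The bundle $\phi^*B$ is an action algebroid, with anchor $\rho\Phi$ and bracket determined by $[\phi^*\sigma,\phi^*\sigma']=\phi^*[\sigma,\sigma']$.

Let $\beta:TN\to B$ be a morphism with base map $c$. A *lift* of $\beta$ is a smooth map $x:N\to X$ with
$$\phi x=c,\qquad dx=\rho\Phi(x,\beta).$$
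Then $(x,\beta):TN\to\phi^*B$ is a morphism, because a pulled-back frame has the pulled-back structure functions.

In a local frame $e_i$ of $B$, put $V_i=V_{e_i}$. Lifting a path $b=b^ie_i$ amounts to solving $\dot x=b^i(t)V_i(x)$. The constraint $\phi x=c$ is preserved, since both sides solve $\dot y=b^i(t)\rho e_i(y)$. So lifts of paths exist locally, are unique, and depend smoothly on parameters.

The next lemma is a form of the homotopy lifting argument of [CF2, CDW].

**Lemma 5.** *Let $D\subset\mathbb R\times N$ be an open set meeting each line $\mathbb R\times\{n\}$ in an interval containing $0$, or let $D=[0,1]^2$. Let $\beta:TD\to B$ be a morphism. If a smooth map $x:D\to X$ is a lift on $\{t=0\}$ and along every $t$-line, then it is a lift of $\beta$.*

*Proof.* By restricting to curves in $N$, we may assume $\beta=a\,dt+b\,d\epsilon$. If $[e_i,e_j]=C_{ij}^ke_k$, then
$$\partial_\epsilon a^k-\partial_tb^k=C_{ij}^ka^ib^j,\qquad [V_i,V_j]=(C_{ij}^k\circ\phi)V_k.$$
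Put $w=\partial_\epsilon x-b^jV_j(x)$. In coordinates on $X$, using $\partial_tx=a^iV_i(x)$,
$$\partial_tw=(\partial_\epsilon a^k-\partial_tb^k)V_k-a^ib^j[V_i,V_j]+a^i\,DV_i\,w=a^i\,DV_i\,w.$$
This equation is linear and homogeneous. Since $w=0$ at $t=0$, it vanishes everywhere. ∎

**Proof of Theorem B.** For (a)$\Rightarrow$(b), take all compactly supported sections. For (c)$\Rightarrow$(a), lift $b(t)=\sigma(c(t))$, where $c$ is an integral curve of $\rho\sigma$ defined on $\mathbb R$.

Assume (b), and fix $b$ as in (c). It suffices to prove the following local statement:

> Every $T\in J$ has an interval neighbourhood $J'$ in $J$ such that, for all $t_1\in J'$ and **all** $x_1\in\phi^{-1}(c(t_1))$, a lift through $x_1$ exists on the whole of $J'$.

Indeed, any compact subinterval of $J$ is covered by finitely many such intervals, and the lifts glue by uniqueness.

*Step 1: a submersion made of flows.* Put $y=c(T)$. Let $N$ be a small neighbourhood of $1_y$ in its source fibre in a local Lie groupoid integrating $B$. The vector fields $\sigma^R=\theta^{-1}(\sigma\circ\mathsf t)$, $\sigma\in S$, are bracket-generating on $N$. For a finite word $\sigma_1,\dots,\sigma_k$ in $S$, put
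$$E(\tau)=\mathrm{Fl}^{\sigma_k^R}_{\tau_k}\circ\dots\circ\mathrm{Fl}^{\sigma_1^R}_{\tau_1}(1_y),$$
defined on its natural open domain $D\subset\mathbb R^k$.

We use the standard rank argument from the orbit theorem [S]. Choose a word and a point at which $dE$ has the largest possible rank. Near that point the rank is constant, so a small neighbourhood maps onto a submanifold $Z$. Every $\sigma^R$ with $\sigma\in S$ is tangent to $Z$, since otherwise appending $\sigma$ would increase the rank. Their brackets are then tangent to $Z$, so $Z$ is open.

Now append the reversed word, with the opposite times. We obtain a word and a point $\tau^0\in D$ such that $E(\tau^0)=1_y$ and $E$ is a submersion at $\tau^0$.

*Step 2: lifting this submersion.* By (b),
$$W(\tau)=\mathrm{Fl}^{V_{\sigma_k}}_{\tau_k}\circ\dots\circ\mathrm{Fl}^{V_{\sigma_1}}_{\tau_1}$$
is a diffeomorphism of $X$. The fields $V_\sigma$ and $\sigma^R$ both project to $\rho\sigma$. Following their flows forwards and backwards shows that, for $\tau\in D$, the map $W(\tau)$ takes $\phi^{-1}(y)$ bijectively onto $\phi^{-1}(\mathsf tE(\tau))$.

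For $x\in\phi^{-1}(y)$, the map $\tau\mapsto W(\tau)x$ is a lift of $\theta\circ dE:TD\to B$. To see this, induct on $k$. It is a lift on $\{\tau_k=0\}$ by induction, and along the $\tau_k$-lines by construction. Lemma 5 completes the induction.

*Step 3: lifting the path.* Near $T$, solve $\theta\dot f=b$ in $N$ with $f(T)=1_y$. Since $E$ is a submersion at $\tau^0$, we can write $f(t)=E(\tau(t))$ on an interval neighbourhood $J'$ of $T$, with $\tau$ smooth. Then
$$x(t)=W(\tau(t))\,W(\tau(t_1))^{-1}x_1$$
is the required lift on $J'$. ∎

**Proof of Corollary C.** We use a jet transversality argument like Lobry's for pairs of vector fields [L]. Note that $m\ge2$ and $mq>n$. Put $r=\operatorname{rank}B$ and $K=n+r$, and consider $K$-jets of $m$-tuples of sections.

The jets for which all $\rho\sigma_i(y)$ vanish lie, locally over $Y$, in a submanifold of codimension $mq$.

On the open set of jets where $\rho\sigma_i(y)\ne0$, fix $j\ne i$ and consider the map to $B^{\oplus(K+1)}$ given by
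$$\big(\sigma_j(y),\ \mathrm{ad}_{\sigma_i}\sigma_j(y),\ \dots,\ \mathrm{ad}^K_{\sigma_i}\sigma_j(y)\big).$$
For fixed $\sigma_i$, choose coordinates with $\rho\sigma_i=\partial_1$. Then $\mathrm{ad}^k_{\sigma_i}\sigma_j$ equals $\partial_1^k\sigma_j$ plus terms of lower order in $\sigma_j$. The map is therefore linear and surjective in the jet of $\sigma_j$, so it is a submersion. The tuples that fail to span $B_y$ form a finite union of submanifolds of codimension at least $K+2-r>n$.

By Thom's transversality theorem, a generic $m$-tuple avoids all these exceptional sets. It is therefore bracket-generating. Multiply its sections by positive functions to make their anchors complete. This does not change the pointwise span of the iterated brackets. Theorem B now gives the claim.

In the Poisson case use $(K+1)$-jets of functions, with $\sigma_i=df_i$. In the same coordinates, $\mathrm{ad}^k_{df_i}df_j=d(\partial_1^kf_j)$. The components of these covectors are distinct jet coordinates of $f_j$, so the same argument applies. Instead of rescaling, choose the generic $f_i$ within uniform distance $1$ of a proper function. They are then proper, so their Hamiltonian flows are complete. ∎

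## 5. End of the proof of Theorem A

**Hypercomorphisms.** Comorphisms $A\rightsquigarrow B$ correspond to isomorphism classes of diagrams of morphisms $A\leftarrow C\to B$, where the left arrow covers the identity and the right arrow is fibrewise bijective [HM]. The right arrow identifies $C$ with the action algebroid $\phi^*B$, and the left arrow is then $\Phi$.

By Propositions 2 and 4, such a diagram integrates to
$$G\xleftarrow{F}\Sigma(\phi^*B)\xrightarrow{P}H.$$
By Proposition 2, the integrating diagram is unique up to isomorphism. This proves part 3.

**Differentiating comorphisms.** A comorphism $(\phi,\Psi)$ defines an action groupoid $R=H\ltimes X$, with arrow space $H\times_YX$. It also defines morphisms $F=\Psi$ and $P=\mathrm{pr}_H$. The source fibres of $R$ are source fibres of $H$, so they are 1-connected.

The manifold $L_H\times_YX$ is, near its units, a local Lie groupoid for the action $\ell\cdot x=\pi_H(\ell)\cdot x$. The map $\pi_H\times\mathrm{id}$ inherits (L1) and (L2), so it is a chart of $R$. In this chart, $\operatorname{Lie}P$ is the projection $\phi^*B\to B$. We thus obtain a hypercomorphism, and hence a comorphism $(\phi,\Phi):A\rightsquigarrow B$.

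This assignment is injective, since an isomorphism of action groupoids preserving $P$ and $\mathsf s$ is the identity on $H\times_YX$.

The comorphism $(\phi,\Phi)$ is complete. Let $b$ be a $B$-path on $\mathbb R$ with development $\gamma$, and let $x$ lie over its initial point. By (2), $\delta(\gamma,x)$ is a $\phi^*B$-path projecting to $b$. Its base path $\gamma(t)\cdot x$ is therefore a lift defined for all $t$. As in the proof of Theorem B, this gives completeness.

**Integrating complete comorphisms.** Let $(\phi,\Phi)$ be complete, and identify $H$ with $\Sigma(B)$. We claim that
$$(P,\mathsf s):\Sigma(\phi^*B)\longrightarrow\Sigma(B)\times_YX\tag{4}$$
is a diffeomorphism.

By Theorem B, a smooth $B$-path $b$ has a unique lift $x(t)$ from any $x_0$ over its initial point. Send $([b],x_0)$ to $[(x,b)]$.

To see that this is well defined, take a smooth $B$-homotopy and lift each of its paths from $x_0$. The constant map $x_0$ is a lift on the edge $t=0$. By Lemma 5, we obtain a morphism $T[0,1]^2\to\phi^*B$. Its $\partial_\epsilon$-component vanishes at $t=0,1$, so it is a homotopy.

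The resulting map is inverse to (4). It is smooth because lifts depend smoothly on parameters. Now put
$$\Psi=F\circ(P,\mathsf s)^{-1}.$$
The comorphism identities hold because $F$ and $P$ are groupoid morphisms. The derivative of $(\phi,\Psi)$ is $(\phi,\Phi)$ by construction. This proves part 2.

**Composition.** Let $(R_1,F_1,P_1):G\rightsquigarrow H$ and $(R_2,F_2,P_2):H\rightsquigarrow K$ be hypercomorphisms. Define their composite as the unique hypercomorphism $(R_3,F_3,P_3)$ admitting morphisms $U_i:R_3\to R_i$, $i=1,2$, with
$$F_1U_1=F_3,\qquad P_1U_1=F_2U_2,\qquad P_2U_2=P_3.\tag{5}$$

To justify this definition, differentiate (5). We find that $\phi_3=\phi_2\phi_1$ and
$$\operatorname{Lie}U_2(x,v)=(\phi_1x,v),\qquad \operatorname{Lie}U_1(x,v)=(x,\Phi_2(\phi_1x,v)),$$
$$\Phi_3(x,v)=\Phi_1\big(x,\Phi_2(\phi_1x,v)\big).$$
So $(\phi_3,\Phi_3)$ must be the composite Lie algebroid comorphism, and uniqueness follows from part 3.

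Conversely, for that composite, the two bundle maps in the first line commute with the anchors and respect brackets of pulled-back sections. They are therefore Lie algebroid morphisms. Proposition 2 integrates them to morphisms satisfying (5).

For groupoid comorphisms, the usual composite
$$\Psi_3(k,x)=\Psi_1(\Psi_2(k,\phi_1x),x)$$
satisfies (5), with $U_1(k,x)=(\Psi_2(k,\phi_1x),x)$ and $U_2(k,x)=(k,\phi_1x)$.

Thus in all three cases differentiation preserves identities and composition. It is fully faithful on source-1-connected charted groupoids, and $\operatorname{Lie}\Sigma(A)=A$ for every $A$. Theorem A follows. ∎

## 6. Proof of Theorem D

Let $(G,\omega)$ be a symplectic charted groupoid. Near the units, $(L,\pi^*\omega)$ is a local symplectic groupoid. By the standard infinitesimal theory [CoDW, BCWZ], there is a unique Poisson structure on $X$ for which
$$\mu:A\to T^*X,\qquad \mu(v)=(i_v\pi^*\omega)|_{TX},$$
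is a Lie algebroid isomorphism. Identify $A$ with $T^*X$ through $\mu$. Multiplicativity gives $i_w\pi^*\omega=\mathsf t^*(\theta w)$ for $w\in\ker d\mathsf s$ near the units.

Let $\lambda=p\,dq$ be the Liouville form. Let $\gamma(t,u)$ be a smooth family of vertical paths, and put $a(t,u)=\delta\gamma_u(\partial_t)$. Locally, $\gamma(t,u)=\pi f(t,u)\,\gamma(t_0,u)$. By multiplicativity, $\gamma^*\omega$ is the sum of $f^*\pi^*\omega$ and a form pulled back from the parameter space. Hence
$$i_{\partial_t}\gamma^*\omega=a^*\lambda.\tag{6}$$
A multiplicative form pulls back to zero on the units. So, if the paths start at units, Cartan's formula gives
$$\gamma(1,\cdot)^*\omega=\int_0^1a(t,\cdot)^*d\lambda\;dt.\tag{7}$$

**Objects.** Let $X$ be any Poisson manifold. The closed form
$$\Omega=\int_0^1\mathrm{ev}_t^*d\lambda\;dt$$
on $\mathcal P(T^*X)$ is basic for the homotopy foliation. Indeed, by [CaF, CF2], the cotangent paths form the zero level of the moment map of an infinitesimal Hamiltonian action whose orbits there are the homotopy classes. This does not require integrability.

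We show that $\Omega$ descends to a diffeological form, using a Baire argument like that for foliations in [HMS].

Suppose first that $a:U\to\mathcal P(T^*X)$ is a smooth family of null-homotopic paths. By Lemma 3(ii), $U$ is covered by the countably many locally closed sets
$$U_j=\{u: a_u\in Q_j\text{ and }r_j(a_u)\text{ is a unit}\}.$$
By Baire's theorem, the union of their interiors is dense. On the interior of $U_j$, Lemma 3(iii) gives
$$a^*\Omega=(e\circ r_j\circ a)^*\Omega=0,$$
since $\lambda$ vanishes on the zero section. By continuity, $a^*\Omega=0$ on $U$.

The form $a^*\Omega$ is invariant under reparametrization, additive under concatenation, and changes sign under reversal. Applying the preceding paragraph to one family followed by the reverse of another, we see that pointwise homotopic families have the same pullback of $\Omega$. Therefore $\Omega$ defines a closed multiplicative form $\omega$ on $\Sigma(T^*X)$.

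We have $\pi^*\omega=e^*\Omega$. At the zero section, the derivative of $\mathrm{ev}_t\circ e$ fixes $w\in TX$ and sends a vertical vector $v$ to $v+t\rho v$. So $\pi^*\omega$ vanishes on $TX\times TX$, and $\pi^*\omega(v,w)=\langle v,w\rangle$. It is thus nondegenerate along the units, and $\mu=\mathrm{id}$. The induced Poisson structure is the given one.

**Arrows.** Let $(R,F,P)$ be a hypercomorphism between symplectic charted groupoids, with derivative $(\phi,\Phi)$. The equality $\Phi=(d\phi)^*$ is equivalent to
$$(\operatorname{Lie}F)^*\lambda_X=(\operatorname{Lie}P)^*\lambda_Y\quad\text{on }\phi^*T^*Y.$$
If it holds, apply Lemma 1(d) to any plot of $R$. Equations (2) and (7) then give $F^*\omega_G=P^*\omega_H$.

Conversely, suppose $F^*\omega_G=P^*\omega_H$. Using the chart, any section $\xi$ of $\phi^*T^*Y$ is locally the initial logarithmic derivative of a family of vertical paths $\gamma(t,x)$ with $\gamma(0,x)=1_x$. Apply (6) to $F\gamma$ and $P\gamma$ at $t=0$. This gives
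$$\langle\Phi\xi,w\rangle=\langle\xi,d\phi\,w\rangle\qquad(w\in TX),$$
so $\Phi=(d\phi)^*$.

The pair $(\phi,(d\phi)^*)$ is a comorphism exactly when $\phi$ is Poisson [HM]. In that case $V_{df}$ is the Hamiltonian vector field of $\phi^*f$. Completeness of the comorphism therefore implies completeness of $\phi$. The converse is Theorem B with $S=\{df:f\in C_c^\infty(Y)\}$. Theorem D now follows from Theorem A. ∎

## 7. Sharpness

**Topological groupoids do not suffice.** Let $M=S^2\times S^2$, with area forms $\omega_1,\omega_2$ of total area $1$ on the factors. For irrational $\alpha$, let $A_\alpha=TM\oplus\mathbb R$ be the central extension defined by $\omega_1+\alpha\omega_2$. By [CF1], its monodromy group is $\Lambda_\alpha=\mathbb Z+\alpha\mathbb Z$, and $\Sigma(A_\alpha)$ is transitive with isotropy $\mathbb R/\Lambda_\alpha$.

Since $\Lambda_\alpha$ is dense, every open subset of $\Sigma(A_\alpha)$ is a union of fibres of $(\mathsf t,\mathsf s)$. This map has continuous local sections, so the topology is pulled back from $M\times M$. The groups $\mathbb R/\Lambda_\alpha$ are all abstractly isomorphic: each is divisible, with torsion $(\mathbb Q/\mathbb Z)^2$ and rank $2^{\aleph_0}$. Thus all the $\Sigma(A_\alpha)$ are isomorphic as topological groupoids.

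However, $A_\alpha\cong A_{\alpha'}$ forces $\Lambda_{\alpha'}=c\Lambda_\alpha$ for some real $c$. For fixed $\alpha$, this allows only countably many $\alpha'$. So uncountably many non-isomorphic algebroids have the same topological path groupoid.

**Bracket generation cannot be dropped even at one point.** Take $B=T\mathbb R$ and $S=\{y\partial_y\}$. The inclusion $(0,\infty)\subset\mathbb R$ gives an incomplete comorphism, although $y\partial_y$ is complete on $(0,\infty)$.

**Two test sections cannot be reduced to one.** Take $B=T\mathbb R^2$ and any section $\sigma$. If $\sigma$ is incomplete, the identity comorphism is complete but fails the test.

If $\sigma$ is complete, it has an orbit $O$ that is a closed subset of the plane. One can take a zero of $\sigma$, or, if there is none, any orbit, by Poincaré–Bendixson theory. The inclusion $\mathbb R^2\setminus O\subset\mathbb R^2$ is then an incomplete comorphism that passes the test. The same argument applies to a single Hamiltonian on the symplectic plane.
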